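\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathsf D}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\kk}{\mathbf k}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Random splitting of fluid models:\\ Rates of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

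\begin{document}

\begin{abstract}
We study how fast the conservative random splittings of Agazzi, Mattingly and Melikechi approach equilibrium. For every Galerkin approximation of 2D Euler, every nontrivial level of energy and enstrophy, and every mean time step, we prove a spectral gap and exponential convergence in total variation from every nondegenerate point. The two-point motion also has a gap, which gives almost sure exponential mixing and a positive top Lyapunov exponent. Conservative Lorenz-96 in dimension $n$ has a gap only when $n=4$. For $n\geq5$ its correlations decay polynomially, with exponent $n/2+O(\sqrt n)$. For general analytic, volume-preserving splittings, we show that unique ergodicity needs no controllability or bracket hypothesis, and that a polynomial rate always holds on compact manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Truncations of inviscid fluid equations preserve Lebesgue measure together with one or two quadratic quantities. Their statistical mechanics assumes that they relax to the microcanonical measure on a level set of these quantities. Agazzi, Mattingly and Melikechi \cite{AMM} introduced random versions of such equations that keep the conservation laws, and proved that they are uniquely ergodic on a full-measure subset of the level set. That result gives no rate of relaxation. The obstacle is that the randomness degenerates: a level set contains fixed points and other invariant sets, near which the process may linger. This paper shows that the delay is harmless for Euler and decisive for Lorenz-96.

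\subsection{The stochastic models}

Write a vector field as $V=V_1+\dots+V_K$. One step of the \emph{random splitting} follows $V_1,\dots,V_K$ in turn, each for an independent exponential time of mean $h$. Let $P_h$ be the transition kernel. The chain remains in an \emph{orbit}, the set of points that can be reached from its starting point by composing the flows.

The main ergodic theorem of \cite[Theorem 3.1]{AMM} says that an orbit carries at most one invariant probability measure, provided some point can be reached from all others in positive times and through a submersion. The hypothesis is verified there for two conservative examples: Lorenz-96, split into planar rotations, and Galerkin approximations of 2D Euler, split into three-mode interactions.

\subsection{Main results}

We strengthen these conclusions in three ways.
\begin{enumerate}
\item For analytic fields preserving a finite volume on an orbit, the hypothesis above can be dropped. The chain converges in total variation from every point, and on compact manifolds the rate is at least polynomial (Theorem~\ref{thm:general}).
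\item The Euler splitting mixes exponentially, for all truncations $N\geq2$, all nontrivial level sets and all $h>0$. On mean-zero functions in $L^2$ one has $1-\|P_h\|\asymp\min(h,1)^2$. Correlations also decay exponentially along almost every realization, and the top Lyapunov exponent is positive (Theorem~\ref{thm:euler}).
\item The Lorenz-96 splitting on $\R^n$ mixes exponentially if $n=4$. If $n\geq5$, it converges exponentially from no point of its generic orbit. Its worst correlation of bounded observables after $m$ steps lies between constant multiples of $m^{-n/2-C_0\sqrt n}$ and $m^{-(n-3)/2}$, with $C_0$ an absolute constant (Theorem~\ref{thm:lorenz}).
\end{enumerate}

\begin{remark}
Two questions are left open. The constants in the Euler theorem come from compactness, so we do not know how they depend on $N$ or on the level set. The Lorenz-96 exponent is determined only to leading order in $n$.
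\end{remark}

\subsection{Related work}

Exponential convergence is proved in \cite{AMM} only after adding forcing and dissipation. The sequel \cite{AMM2} proves positivity of the top Lyapunov exponent of the conservative splittings for small $h$, with $N\geq3$ for Euler. Herzog and Mattingly \cite{HM} construct stationary measures for partially damped splittings, without convergence theorems. We know of no earlier mixing rate for either conservative model.

For general switching systems see \cite{BH,BLMZ}. Escape from an invariant set is usually proved through transverse Lyapunov exponents, as in \cite{BS,HS}. The passage from the two-point motion to almost sure mixing is that of \cite{DKK}; see also \cite{BCG,DD}, and \cite{JZ} for splittings of flows on the three-torus.

Our spectral gaps use a device from representation theory: almost invariant functions yield an invariant measure on a projective space, which is then excluded in the manner of Furstenberg \cite{Fur}; see \cite{Sha,Bek}. We also borrow the use of shear from \cite{AMM2}, the link between gaps and Lyapunov exponents from \cite{Vir}, weak Poincar\'e inequalities from \cite{Lig,RW}, and the principle that reversibility produces formal first integrals from normal form theory \cite{Sev}. That invariant volume can replace controllability assumptions goes back to Lobry \cite{Lob}.

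\subsection*{Organization of paper}

Section~\ref{sec:general} sets up notation and basic estimates. Section~\ref{sec:erg} proves the general ergodic theorem, and Section~\ref{sec:gap} gives a criterion for a spectral gap. Sections~\ref{sec:lorenz} and~\ref{sec:euler} treat Lorenz-96 and Euler. Two technical proofs are in the appendices. Constants $c,C,p>0$ may change from line to line.

\section{Random splitting in a general setting}\label{sec:general}

Let $V_1,\dots,V_K$ be complete real-analytic vector fields on $\R^n$ with flows $\varphi^{(k)}$. For $t\in\R^{mK}$ put
\[
\Phi^m_t=\varphi^{(K)}_{t_{mK}}\circ\dots\circ\varphi^{(1)}_{t_1},
\]
with the superscripts cycling through $1,\dots,K$. Let $\tau_1,\tau_2,\dots$ be independent exponential variables of mean $1$. Then $P_h^mf(x)=\mathbb E f(\Phi^m_{h\tau}x)$.

\subsection{Orbits}

By the theorems of Nagano and Sussmann \cite{Nag,Sus}, each orbit is a connected immersed analytic submanifold, and its tangent spaces are spanned by the $V_k$ and their iterated brackets. Fix an orbit $\X$ of dimension $d\geq1$.

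\begin{definition}
The orbit $\X$ is {\normalfont conservative} if all the flows preserve a probability measure $\mu$ with a positive continuous density with respect to the volume on $\X$. It is {\normalfont regular} if, in addition, this density is bounded above and below and $\X$ is an open subset of a compact connected invariant analytic submanifold $M$.
\end{definition}

Let $Z\subset\R^n$ be the invariant set of points whose orbit has dimension less than $d$, and put $\delta(x)=\min\{1,\dist(x,Z)\}$. Set $L=dK$. Let $\JJ(x,t)$ be the sum of the squares of the $d\times d$ minors of $D_t\Phi^d_t(x)$, and let
\[
\rho(x)=\int_{[0,1]^L}\JJ(x,t)\,dt .
\]
Both $\JJ$ and $\rho$ are analytic.

\begin{lemma}\label{lem:rank}
$Z=\{\rho=0\}$. If $x\notin Z$, then $\JJ(x,t)>0$ for almost every $t$.
\end{lemma}

\begin{proof}
If $x\in Z$ then $\JJ(x,\cdot)\equiv0$. For $x\notin Z$ we use Krener's induction \cite{Kre}. Suppose a composition of $r<d$ flows applied to $x$ has rank $r$ in its times somewhere, so that it locally parametrizes an $r$-dimensional submanifold $S$. Some $V_k$ fails to be tangent to $S$ at some point, since otherwise all brackets would be tangent to $S$. Appending its flow gives rank $r+1$. A composition of $d$ flows is obtained from $\Phi^d_t$ by setting the other times to zero. Thus $\JJ(x,\cdot)\not\equiv0$, and analyticity finishes the proof.
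\end{proof}

\subsection{Almost invariant functions}

From now on $\X$ is conservative, $\|\cdot\|$ is the norm of $L^2(\mu)$, and $L^2_0$ is the subspace of mean-zero functions. Define
\[
\D(f)=\max_k\sup_{|t|\leq1}\|f\circ\varphi^{(k)}_t-f\|.
\]
Since the flows preserve $\mu$, a composition $g$ of flows with times $t_1,\dots,t_r$ satisfies
\begin{equation}\label{eq:word}
\|f\circ g-f\|\leq\sum_i(1+|t_i|)\,\D(f).
\end{equation}

\begin{lemma}\label{lem:diss}
For $f\in L^2(\mu)$,
\[
\D(f)^2\leq9K(h\wedge1)^{-2}\big(\|f\|^2-\|P_hf\|^2\big),
\]
and the same holds for the adjoint $P_h^*$. If $f$ is smooth and every $V_kf$ is in $L^2(\mu)$, then $\|f\|^2-\|P_hf\|^2\leq C_fh^2$.
\end{lemma}

\begin{proof}
We have $P_h=R_1\cdots R_K$, where $R_k=(1-hV_k)^{-1}$ and $V_k$ is the skew-adjoint generator of its flow. The spectral theorem gives
\[
\|g\|^2-\|R_kg\|^2=\|g-R_kg\|^2,\qquad
\sup_{|t|\leq1}\|g\circ\varphi_t^{(k)}-g\|\leq\frac{\sqrt5}{h\wedge1}\|g-R_kg\|.
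\]
The second estimate follows from $\min(s^2,4)\leq5(h\wedge1)^{-2}h^2s^2/(1+h^2s^2)$.

Put $g_{K+1}=f$, $g_k=R_kg_{k+1}$ and $\beta_k=\|g_{k+1}-g_k\|$. Then $\sum\beta_k^2=\|f\|^2-\|P_hf\|^2$. For $|t|\leq1$,
\[
\|f\circ\varphi^{(k)}_t-f\|\leq2\|f-g_{k+1}\|+\frac{\sqrt5}{h\wedge1}\beta_k\leq\frac3{h\wedge1}\sum_i\beta_i .
\]
Cauchy--Schwarz gives the first claim. The adjoint is the splitting of the fields $-V_k$ in reverse order, which has the same $\D$. The last claim follows from $\|f-g_k\|\leq\sum_i\|f-R_if\|\leq h\sum_i\|V_if\|$.
\end{proof}

Write $f_B$ for the $\mu$-average of $f$ over $B$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] If $(f_i)$ is bounded in $L_0^2$ and $\D(f_i)\to0$, then $f_i\to0$ in $L^2_{\rm loc}(\X)$.
\item[(b)] If $\X$ is regular, $0<\eta\leq1$, and $x\in\X$ has $\rho(x)\geq\eta$, then the ball $B\subset M$ of radius $c\eta$ about $x$ satisfies $\int_B|f-f_B|^2d\mu\leq C\eta^{-p}\D(f)^2$.
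\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in\X$ and $t_0\in[0,1]^L$ with $\JJ(x,t_0)\geq\rho(x)$. The map $t\mapsto\Phi^d_tx$ is a submersion at $t_0$. By the inverse function theorem, as in \cite[Lemma 6.3]{BLMZ}, there are neighborhoods $B$ of $x$ and $B'$ of $\Phi^d_{t_0}x$, and $\kappa>0$, such that
\[
\big|\{t\in[-1,2]^L:\Phi^d_ty\in A\}\big|\geq\kappa\mu(A\cap B')
\]
for all $y\in B$ and all Borel sets $A$. Together with \eqref{eq:word}, this yields
\[
\kappa\mu(B')\int_B|f-f_B|^2d\mu\leq\kappa\int_B\int_{B'}|f(y)-f(z)|^2\mu(dz)\mu(dy)\leq C\D(f)^2 .
\]

In (b), all derivatives are bounded uniformly on $M$, so the smallest nonzero singular value of the submersion is at least $c\sqrt\eta$. The inverse function theorem therefore applies on a $t$-ball of radius $c\sqrt\eta$. We may take $B$ and $B'$ of radius $c\eta$, and $\kappa=c\eta^L$.

In (a), every subsequence has a further subsequence converging in $L^2_{\rm loc}$ to a locally constant, hence constant, function. The constant is zero because $|\int_Sf_i\,d\mu|\leq\mu(\X\setminus S)^{1/2}\|f_i\|$ for every compact $S\subset\X$.
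\end{proof}

\section{Ergodicity}\label{sec:erg}

\begin{theorem}\label{thm:general}
Let $\X$ be a conservative orbit and $h>0$. Then $\mu$ is the only $P_h$-invariant probability measure on $\X$, and $\|P_h^m(x,\cdot)-\mu\|_\TV\to0$ for every $x\in\X$. If $\X$ is regular, there are $C,p,\kappa>0$ such that
\[
\|P_h^m(x,\cdot)-\mu\|_\TV\leq C\delta(x)^{-p}m^{-\kappa}\qquad(x\in\X,\ m\geq1).
\]
\end{theorem}

We measure the decay of correlations by the nonincreasing sequence
\[
\alpha_m=\sup_{\|f\|_\infty,\|g\|_\infty\leq1}\Big|\int g\,P_h^mf\,d\mu-\mu(f)\mu(g)\Big|.
\]
The next proposition, proved in Appendix~\ref{app:smooth}, turns bounds on $\alpha_m$ into bounds from every initial point.

\begin{proposition}\label{prop:smooth}
Suppose $\X$ is bounded and the density of $\mu$ is bounded below. For each $h>0$ there are $c,C,p>0$ such that, for all $x\in\X$ and all integers $r\geq0$ and $m\geq rd$,
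\[
\|P_h^m(x,\cdot)-\mu\|_\TV\leq Ce^{-cr}+Ce^{Cr}\delta(x)^{-p}\alpha_{m-rd}.
\]
In particular, if $\alpha_m$ decays exponentially, then for some $\gamma<1$,
\begin{equation}\label{eq:TV}
\|P_h^m(x,\cdot)-\mu\|_\TV\leq C\delta(x)^{-p}\gamma^m\qquad(x\in\X,\ m\geq0).
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:wpi}
Let $s>0$. Suppose $\Var_\mu f\leq C\eps^{-2}\D(f)^2+C\eps^s\|f\|_\infty^2$ for all bounded $f$ and all $\eps\in(0,1]$. Then $\alpha_m\leq C'm^{-s/2}$.
\end{lemma}

\begin{proof}
Let $\|f\|_\infty\leq1$ and $v_m=\Var_\mu(P_h^mf)$. By Lemma~\ref{lem:diss}, $v_m\leq C\eps^{-2}(v_m-v_{m+1})+C\eps^s$. Choosing $C\eps^s=v_m/2$ gives $v_m-v_{m+1}\geq cv_m^{1+2/s}$, so $v_m\leq Cm^{-s/2}$. The same bound holds for $P_h^*$. Now write $\int gP_h^{2m}f\,d\mu=\int(P_h^{*m}g)(P_h^mf)\,d\mu$ and apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
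For bounded $g$, Lemma~\ref{lem:diss} gives $\sum_m\D(P_h^{*m}g)^2<\infty$. By Lemma~\ref{lem:local}(a) and boundedness, $P_h^{*m}g\to\mu(g)$ in $L^1(\mu)$. This extends by density to all $g\in L^1(\mu)$. By Lemma~\ref{lem:rank}, $P_h^d(x,\cdot)$ has a density with respect to $\mu$. Taking $g$ to be that density proves convergence, and uniqueness follows.

Now let $\X$ be regular. Orbits in $M\cap\{\rho>0\}$ are open, so $\X$ is a connected component of this set. An analytic function on a compact analytic manifold has finitely many critical values \cite{SS}. For small $\eta$, the gradient flow of $\rho$ therefore retracts $\X$ onto $\X_\eta=\X\cap\{\rho\geq\eta\}$, and $\X_\eta$ is connected.

Cover $\X_\eta$ by $O(\eta^{-d})$ balls centered in $\X_\eta$, with a quarter of the radius in Lemma~\ref{lem:local}(b). When two of them meet, the corresponding full balls overlap in measure at least $c\eta^d$. The averages of $f$ over these full balls then differ by at most $C\eta^{-p}\D(f)$. Chaining the balls gives
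\[
\Var_\mu f\leq C\eta^{-p}\D(f)^2+4\mu(\rho<\eta)\|f\|_\infty^2 .
\]
Since $\rho$ is analytic and not identically zero on $M$, the classical sublevel estimate gives $\mu(\rho<\eta)\leq C\eta^\theta$ for some $\theta>0$. Lemma~\ref{lem:wpi} shows that $\alpha_m$ decays polynomially. Apply Proposition~\ref{prop:smooth} with $r$ a small multiple of $\log m$.
\end{proof}

\section{Spectral gaps}\label{sec:gap}

In this section the conservative orbit $\X$ is an embedded submanifold and is relatively open in a compact invariant set $M$. The set $M$ need not be a manifold.

\begin{definition}
A {\normalfont limit measure} is a weak limit on $M$ of measures $f_i^2\mu$, where $\|f_i\|=1$ and $\D(f_i)\to0$.
\end{definition}

\begin{proposition}\label{prop:gap}
Suppose every limit measure gives positive mass to $\X$. Then $\Var_\mu f\leq C\D(f)^2$, and there are $c,C>0$ such that
\begin{equation}\label{eq:gap}
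c(h\wedge1)^2\leq1-\|P_h\|_{L^2_0\to L^2_0}\leq C(h\wedge1)^2\qquad\text{for all }h>0 .
\end{equation}
\end{proposition}

\begin{proof}
If the first inequality fails, there are unit vectors $f_i\in L^2_0$ with $\D(f_i)\to0$. By Lemma~\ref{lem:local}(a), every weak limit of $f_i^2\mu$ gives zero mass to $\X$, a contradiction. The two bounds in \eqref{eq:gap} follow from the two parts of Lemma~\ref{lem:diss}.
\end{proof}

Limit measures are invariant. Because they come from absolutely continuous measures, they also record a direction of approach to each invariant subspace.

\begin{lemma}\label{lem:lift}
Every limit measure $\sigma$ is invariant under all the flows. Let $\xi:\R^n\to\R^r$ be linear with $\mu(\xi=0)=0$. Suppose that $V\xi=A_V(x)\xi$ for each $V$ in some subfamily of the fields, where the matrices $A_V$ are smooth. Then $\sigma$ is the marginal of a probability measure $\hat\sigma$ on $M\times S^{r-1}$ that is invariant, for each such $V$, under
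\begin{equation}\label{eq:lift}
\dot x=V(x),\qquad\dot\theta=A_V(x)\theta-\langle A_V(x)\theta,\theta\rangle\theta .
\end{equation}
\end{lemma}

\begin{proof}
For each flow map $\varphi$, we have $\|f_i^2\circ\varphi-f_i^2\|_{L^1}\leq2\|f_i\circ\varphi-f_i\|\to0$. So $f_i^2\mu$ is asymptotically invariant in total variation. The map $x\mapsto(x,\xi(x)/|\xi(x)|)$ is defined $\mu$-almost everywhere and intertwines the flow of $V$ with \eqref{eq:lift}. Push $f_i^2\mu$ forward by this map and take a weak limit.
\end{proof}

We exclude invariant measures with two facts. The first is Poincar\'e recurrence. The second follows from Fubini's theorem:
\begin{itemize}
\item[(T)] If a flow preserves a finite measure, and each trajectory visits a Borel set only at isolated times, then that set has measure zero.
\end{itemize}

\section{Conservative Lorenz-96}\label{sec:lorenz}

Let $n\geq4$. With indices modulo $n$, the splitting fields are
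\[
V_k=x_{k-1}(x_{k+1}\partial_k-x_k\partial_{k+1}),\qquad1\leq k\leq n .
\]
We work on the unit sphere $M$ with its uniform measure $\mu$; changing the radius only rescales $h$. By \cite[Section 5.1]{AMM}, the complement in $M$ of the common zeros of the $V_k$ is a single orbit $\X$. This orbit is regular.

\begin{theorem}\label{thm:lorenz}
If $n=4$, then \eqref{eq:gap} and \eqref{eq:TV} hold. If $n\geq5$, then for every $h>0$ there are $c,C>0$ such that, for all large $m$,
\[
c\,m^{-n/2-C_0\sqrt n}\leq\alpha_m\leq Cm^{-(n-3)/2},
\]
where $C_0$ is an absolute constant. For every $x\in\X$, the same lower bound holds for $\|P_h^m(x,\cdot)-\mu\|_\TV$ once $m$ is large.
\end{theorem}

\subsection{The case $n=4$}

The common zeros are the points $\pm e_k$. Let $\sigma$ be a limit measure, and apply Lemma~\ref{lem:lift} with $\xi=(x_2,x_3,x_4)$. Over $\pm e_1$, the fields $V_1$ and $V_4$ act by the shears $\dot\xi_2=\mp\xi_4$ and $\dot\xi_4=\pm\xi_3$. Recurrence forces $\theta_4=\theta_3=0$ almost everywhere on these two fibers. The remaining directions are rotated by $V_2$, so (T) gives $\sigma(\{\pm e_1\})=0$. The other zeros are handled by cyclic symmetry. Propositions~\ref{prop:gap} and~\ref{prop:smooth} now apply.

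\subsection{The upper bound}

Let $n\geq5$, and let $G$ be any rotation of the $(x_{n-1},x_n)$-plane. The flow of $V_{n-1}$ rotates this plane at speed $x_{n-2}$. Expand $f$ in Fourier modes of the rotation angle and use $\int_0^1|e^{ist}-1|^2dt\geq c\min(s^2,1)$. This gives
\begin{equation}\label{eq:fourier}
\|x_{n-2}(f\circ G-f)\|\leq C\D(f).
\end{equation}
To use \eqref{eq:fourier} where $x_{n-2}$ is small, we first move amplitude into that coordinate. Put $\varrho_k=(x_k^2+x_{k+1}^2)^{1/2}$.

\begin{lemma}\label{lem:spread}
Let $0<b\leq1$, $\varrho_k\geq b\eps$ and $|x_{k-1}|\varrho_k\geq b^2\eps^2$. Follow $V_k$ for a time uniform on $[0,1/\eps]$. With probability at least $1/2$, both $|x_k|$ and $|x_{k+1}|$ are then at least $b^2\eps/20$.
\end{lemma}

\begin{proof}
The final angle is uniform on an interval of length $l\geq b^2\eps/\varrho_k$. Put $\eta=b^2\eps/(20\varrho_k)$, so that $\eta\leq1/20$ and $\eta\leq l/20$. The bad angles form arcs of length at most $\pi\eta$, spaced $\pi/2$ apart. Their proportion is at most $2\eta+2\pi\eta/l<1/2$.
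\end{proof}

For $2\leq k\leq n-3$, let $S_k=\{\varrho_k\geq\eps,\ |x_{k-1}|\varrho_k\geq\eps^2\}$. Let $g$ be the random map that follows $V_k,\dots,V_{n-3}$ for independent times uniform on $[0,1/\eps]$. The conclusion of Lemma~\ref{lem:spread} at one index implies its hypothesis at the next, with a smaller $b$. Hence there is $b=b(n)>0$ such that $g$ sends each point of $S_k$ into $H=\{|x_{n-2}|\geq b\eps\}$ with probability at least $2^{-n}$.

The map $g$ involves only $x_1,\dots,x_{n-2}$, so it commutes with $G$ and
\[
f\circ G-f=(f-f\circ g)\circ G+(f\circ G-f)\circ g+(f\circ g-f).
\]
By \eqref{eq:word} and \eqref{eq:fourier}, $\|1_{g^{-1}H}(f\circ G-f)\|\leq C\eps^{-1}\D(f)$. Squaring and averaging over $g$ gives the same bound with $S_k$ in place of $g^{-1}H$. It also holds on $\{|x_{n-2}|\geq\eps\}$ by \eqref{eq:fourier}.

It remains to estimate the measure of the set where $|x_{n-2}|<\eps$ and $x$ lies in no $S_k$. Call $x_s$ large if $|x_s|\geq\eps$. On this set, a large $x_s$ with $3\leq s\leq n-3$ forces
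\[
|x_{s-1}|,\ |x_{s-2}|<\eps^2/|x_s|\leq\eps .
\]
These triples of coordinates are therefore disjoint, and each ranges over a set of volume at most $2\int_\eps^1(2\eps^2/y)^2dy\leq8\eps^3$. At most one of $x_1,x_2$ is large, and every remaining coordinate up to $x_{n-2}$ is smaller than $\eps$. Since $(x_1,\dots,x_{n-2})$ has a bounded density, the set has measure at most $C\eps^{n-3}$. Thus
\[
\|f\circ G-f\|^2\leq C\eps^{-2}\D(f)^2+C\eps^{n-3}\|f\|_\infty^2 .
\]
By cyclic symmetry, this holds for rotations of any two adjacent coordinates. Every element of $SO(n)$ is a product of $n(n-1)/2$ such rotations, so it holds for all $G\in SO(n)$ with a larger $C$. The Haar average of the left side is $2\Var_\mu f$. Lemma~\ref{lem:wpi} gives $\alpha_m\leq Cm^{-(n-3)/2}$.

\subsection{The lower bound}

We construct a box near $e_1$ that the chain is very unlikely to enter or leave in $m$ steps. Most coordinates have size slightly below $m^{-1/2}$, so the noise barely moves them. They are arranged near an equilibrium that is stable, to high order, for the averaged dynamics.

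Put $\ell=\lceil\sqrt n\rceil$ and $\eps=m^{-1/(2\ell n)}$. Let $J=\lfloor(n-6)/3\rfloor$ if this number exceeds $19\ell$, and let $J=0$ otherwise. For $1\leq j\leq J$, write
\[
(x_{3j+2},x_{3j+3},x_{3j+4})=(A_ja_j,B_ju_j,B_jv_j),
\]
where the scales are the following integer powers of $\eps$:
\[
A_j=m^{-1/2}\eps^{\,j+n(j-J+19\ell)_+},\qquad B_j=A_j\eps^{\,n+2+J-j}.
\]
We call $a_j,u_j,v_j$ the \emph{inner} variables. When $J>0$, the scales satisfy $A_1=\eps m^{-1/2}$, $A_J\leq m^{-10}$, $B_1\geq A_1/m$, and
\begin{equation}\label{eq:scales}
A_{j+1}\leq\eps A_j,\qquad B_{j-1},B_j\leq\eps A_j,\qquad B_{j-1}/B_j=\eps A_{j-1}/A_j .
\end{equation}
The other coordinates among $x_2,\dots,x_n$ are \emph{outer}. We assign the scale $m^{-6}$ to $w=|(x_2,x_3)|$, the scale $m^{-8}$ to $x_n$, and the scale $m^{-10}$ to the remaining outer coordinates. The one exception is that $x_4$ has scale $m^{-4}$ when $J>0$.

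On $\{x_1>0\}$, let $\mathcal G$ be the maximum of the quantities $|a_j-2|$, $u_j^2+v_j^2$, and the absolute values of the outer quantities divided by their scales. Let $\BB_s=\{x_1>0,\ \mathcal G\leq s\}$. Summing the exponents gives
\begin{equation}\label{eq:volume}
\mu(\BB_{1/2})\geq c\,m^{-n/2-C_0\sqrt n}.
\end{equation}
Indeed, if $J>0$, the product $\prod A_jB_j^2$ equals $m^{-3J/2}\eps^{O(n^2)}$, and there are at most seven outer coordinates. The case $J=0$ occurs only for bounded $n$.

Along any $V_l$ in $\BB_{3/2}$ we have $|\dot w|\leq|x_n|+w|x_4|$ and $|\dot x_n|\leq|x_{n-1}|$. If $J>0$, we also have $|\dot x_4|\leq w$. The speed of every other outer coordinate is a product of two factors of size $O(m^{-6})$. So each scaled outer quantity moves at speed $O(m^{-2})$.

In the inner variables, $V_l=V_l^0+O(m^{-2})$ on $\BB_{3/2}$, where $V_l^0$ is obtained by setting the outer coordinates to zero. By \eqref{eq:scales}, $V_l^0=O(A_1)$ in $C^1$. The sum $X=\sum_lV_l^0$ is the system
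\begin{equation}\label{eq:chain}
\begin{aligned}
\dot a_j&=A_j^{-1}B_{j-1}(B_ju_j-B_{j-1}u_{j-1})v_{j-1},\\
\dot u_j&=A_ja_j\big(v_j-B_j^{-1}B_{j-1}v_{j-1}\big),\\
\dot v_j&=(A_{j+1}a_{j+1}-A_ja_j)u_j,
\end{aligned}
\end{equation}
with $B_0=A_{J+1}=0$. The following lemma is proved in Appendix~\ref{app:integrals}.

\begin{lemma}\label{lem:integrals}
For each of the functions $a_j$ and $u_j^2+v_j^2$, there is a polynomial $F$ in $\eps$ and the variables $a_i^{\pm1},u_i,v_i$ that agrees with it modulo $\eps$ and satisfies $XF=O(m^{-2})$ on $\BB_{3/2}$.
\end{lemma}

Let $y_i=\Phi^i_{h\tau}x$, for any starting point $x$. For each $F$ in the lemma, define the martingale
\[
\mathcal M_k=\sum_{i<k}1_{\BB_1}(y_i)\sum_{l=1}^nh(\tau_{in+l}-1)V_l^0F(y_i).
\]
By the Burkholder--Davis--Gundy inequality, $\max_{k\leq m}|\mathcal M_k|$ has $L^p$ norm at most $C_p\sqrt mA_1=C_p\eps$. Let $\Omega$ be the event that all these maxima are at most $\eps^{1/2}$ and that $\tau_i\leq\eps^{-1/2}$ for all $i\leq mn$. Then $\mathbb P(\Omega^c)=O(m^{-p})$ for every $p$, uniformly in $x$.

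On $\Omega$, a step that begins or ends in $\BB_1$ stays in $\BB_{3/2}$ and changes $\mathcal G$ by $o(1)$. If $y_i\in\BB_1$, Taylor's formula gives
\[
F(y_{i+1})-F(y_i)=\mathcal M_{i+1}-\mathcal M_i+O\big(A_1^2\eps^{-1}+m^{-2}\eps^{-1/2}\big).
\]
The errors sum to $O(\eps)$ over $m$ steps. Therefore $\mathcal G$ varies by $o(1)$ along every run of consecutive steps in $\BB_1$. On $\Omega$, the chain cannot pass between $\BB_{1/2}$ and $M\setminus\BB_1$ in either direction up to time $m$.

Taking $f=1_{\{x_1>0\}}$ and $g=1_{\BB_{1/2}}$ now gives $\alpha_m\geq\mu(\BB_{1/2})/4$ for large $m$. A fixed $x\in\X$ lies outside $\BB_1$ for large $m$, since $\BB_1$ shrinks to $e_1\notin\X$. Hence $P_h^m(x,\BB_{1/2})=O(m^{-p})$ for every $p$. With \eqref{eq:volume}, this completes the proof of Theorem~\ref{thm:lorenz}.\qed

\section{Galerkin approximations of 2D Euler}\label{sec:euler}

\subsection{The splitting}

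Fix $N\geq2$. The \emph{modes} are the nonzero vectors $\kk\in[-N,N]^2\cap\mathbb Z^2$, taken modulo sign. Each mode has two real coordinates, indexed by $i=(\kk,\pm)$: the real and imaginary parts of its vorticity coefficient. We call the sign the \emph{type} of $i$, write $\bar i$ for the same mode with the other type, and put $\lambda_i=|\kk|^{-2}$. There are $n=4N(N+1)$ coordinates $q_i$.

A \emph{triad} is a triple of indices whose modes are not parallel and sum to zero for some choice of signs, and whose types have product $+$. The nonzero splitting fields of \cite[Section 6.1]{AMM} are, for each triad $\{i,j,k\}$,
\begin{equation}\label{eq:triad}
V_{ijk}=\omega_{ijk}\big[(\lambda_j-\lambda_k)q_jq_k\partial_i+(\lambda_k-\lambda_i)q_kq_i\partial_j+(\lambda_i-\lambda_j)q_iq_j\partial_k\big],
\end{equation}
with constants $\omega_{ijk}\neq0$. The values of these constants and the order of the fields play no role below.

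The fields are divergence free and preserve the level set of energy and enstrophy,
\[
M=\Big\{q:\sum\lambda_iq_i^2=E,\ \sum q_i^2=\EE\Big\}.
\]
We assume $\EE/(2N^2)<E<\EE$. This is the whole nontrivial range, since at either endpoint every point of $M$ is fixed. Singular level sets are included.

Let $\mu$ be the microcanonical measure. Its density with respect to volume is proportional to $|\nabla E\wedge\nabla\EE|^{-1}$, which is bounded below, and the flows preserve it. In polar coordinates for each mode, the phases are uniform and the squared amplitudes are uniform on a polytope, so $\mu$ can be normalized.

Call a point \emph{generic} if none of its coordinates vanishes. The generic points of $M$ lie in one orbit $\X$, which by \cite[Section 6.3]{AMM} also contains all points that are nondegenerate in the sense of that paper.

\begin{theorem}\label{thm:euler}
Let $N\geq2$ and $\EE/(2N^2)<E<\EE$. There is $c>0$ such that the following hold for every $h>0$.
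\begin{enumerate}
\item[(a)] The spectral gap estimate \eqref{eq:gap} holds, and so does the exponential bound \eqref{eq:TV} from every point of $\X$.
\item[(b)] For all $f,g\in L^2_0(\mu)$ and $m\geq0$,
\[
\mathbb E\Big|\int g\cdot(f\circ\Phi^m_{h\tau})\,d\mu\Big|^2\leq\big(1-c(h\wedge1)^2\big)^m\|f\|^2\|g\|^2 .
\]
In particular, by the Borel--Cantelli lemma, the integral decays exponentially almost surely.
\item[(c)] The top Lyapunov exponent per step on $\X$ is at least $c(h\wedge1)^2$.
\end{enumerate}
\end{theorem}

\subsection{The generic orbit}

We first reprove the facts about $\X$ in the form needed later. A \emph{unit} index is one with mode $\ee_1=(1,0)$ or $\ee_2=(0,1)$. A triad is \emph{scalene} if its three values of $\lambda$ are distinct.

Let $\Gamma$ be the graph on the non-unit indices in which $u$ and $v$ are joined when $\{e,u,v\}$ is a triad for some unit $e$. These triads are scalene, because $|\kk\pm\ee|^2-|\kk|^2$ is odd for a unit vector $\ee$. The edges of $\Gamma$ are the lattice edges between non-unit modes that do not lie along an axis, with all choices of types. The non-unit modes in each of the two closed upper quadrants are connected by such edges, and the quadrants share $(0,2)$. So $\Gamma$ is connected. Each unit index also occurs in one of these triads. Hence the scalene triads connect all the indices.

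For $i=(\ee_1,\chi)$, $j=(\ee_2,\chi')$ and $k=((1,1),\chi\chi')$, formula \eqref{eq:triad} reduces to
\begin{equation}\label{eq:shear}
V_{ijk}=\tfrac12\omega_{ijk}\,q_kL_{ij},\qquad L_{ij}=q_j\partial_i-q_i\partial_j .
\end{equation}
We call such a pair $i,j$ a \emph{unit pair}.

\begin{lemma}\label{lem:orbit}
At a generic point, the fields of the triads containing a unit index span the tangent space of $M$. All generic points lie in one orbit $\X$, which is relatively open in $M$, has dimension $d=n-2$, and has full measure.
\end{lemma}

\begin{proof}
Use the coordinates $y_i=q_i^2$. At a generic point, a covector $(w_i)$ annihilates $V_{ijk}$ exactly when $w$ is an affine function of $\lambda$ on $\{i,j,k\}$. Suppose this holds for every triad containing a unit index. By \eqref{eq:shear}, $w$ is constant on the unit indices; subtract this constant. Then $w_u/(1-\lambda_u)$ is constant along the edges of $\Gamma$. So $w$ is a combination of $1$ and $\lambda$, which proves the spanning claim.

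The generic points with a given sign pattern form a convex set in the variables $y$, so they lie in one orbit. Fix $i$. Moving all of $y_i$ to $y_{\bar i}$ gives a point of $M$ whose only zero coordinate is $q_i$. A scalene triad containing $i$ crosses $\{q_i=0\}$ transversally there. Hence all sign patterns lie in one orbit. This orbit is the union of the images of the generic set under compositions of the flows, which gives the remaining claims.
\end{proof}

\subsection{The spectral gap}

Let $\sigma$ be a limit measure. Call an index $i$ \emph{active} at $q$ if $q_i\neq0$, and call a mode active if one of its indices is.

\begin{lemma}\label{lem:rules}
The following rules hold at $\sigma$-almost every point.
\begin{enumerate}
\item[(R1)] If two indices of a triad are active and have different values of $\lambda$, then the third is active.
\item[(R2)] Let $\kk$ be an active non-unit mode. Suppose $\ee\in\{\ee_1,\ee_2\}$ is not parallel to $\kk$ and both $\kk\pm\ee$ lie in $[-N,N]^2$. Then both indices of $\ee$ are active.
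\end{enumerate}
\end{lemma}

\begin{proof}
Where (R1) fails for a triad, its field is transverse to the zero set of the third coordinate. So (R1) follows from (T).

For (R2), choose the sign of $\kk$ so that $\kk\cdot\ee\geq0$. Fix types $\chi,\chi'$ and put
\[
a=(\kk,\chi),\quad e=(\ee,\chi'),\quad u=(\kk+\ee,\chi\chi'),\quad v=(\kk-\ee,\chi\chi').
\]
These four indices are distinct, $\lambda_e>\lambda_a>\lambda_u$, and $\lambda_v\neq\lambda_a$. The triads $\{a,e,u\}$ and $\{a,e,v\}$ move $\xi=(q_u,q_e,q_v)$ by $\dot\xi=q_aA\xi$ and $\dot\xi=q_aA'\xi$ respectively, where
\[
A=\begin{pmatrix}0&s_1&0\\ s_2&0&0\\0&0&0\end{pmatrix},\qquad
A'=\begin{pmatrix}0&0&0\\0&0&s_3\\0&s_4&0\end{pmatrix},\qquad s_1s_2>0,\quad s_3s_4\neq0 .
\]
Both flows fix every point of $S=M\cap\{\xi=0,\ q_a\neq0\}$. Let $\hat\sigma$ be the lift given by Lemma~\ref{lem:lift} for these two fields.

The matrix $A$ has three distinct real eigenvalues. By recurrence, over $S$ the measure $\hat\sigma$ is carried by the eigendirections of $A$, which are those of $(\sqrt{s_1/s_2},\pm1,0)$ and $(0,0,1)$. None of these is an eigendirection of $A'$. Applying (T) to the second flow gives $\sigma(S)=0$.

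Thus, almost surely, if $a$ is active then so is one of $u,e,v$. By (R1), $e$ is then active. The type $\chi'$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}(a)]
We show that every $q\in M$ satisfying (R1) and (R2) is generic.

First, some active mode has $1<|\kk|^2<2N^2$. Otherwise our assumption on $E/\EE$ would force both a unit mode and a corner $(\pm N,N)$ to be active. Then (R1) would activate a neighbor of that corner, a contradiction.

By symmetry, assume this mode has $|k_2|\leq|k_1|$. Then $k_1\neq0$ and $|k_2|<N$, so (R2) activates both indices of $\ee_2$. We next find an active mode to which (R2) applies with $\ee_1$.
\begin{itemize}
\item If $|k_1|<N$, take $\kk$ itself when $k_2\neq0$. When $k_2=0$, take $\kk+\ee_2$, which is active by (R1).
\item If $|k_1|=N$, repeated use of (R1) with $\ee_2$ activates $(k_1,0)$ and $(k_1,2)$. One more use activates their difference, and we take $(0,2)$.
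\end{itemize}
All four unit indices are now active, as is a vertex of $\Gamma$. By (R1) and the connectedness of $\Gamma$, every index is active.

Hence every limit measure is carried by $\X$. Propositions~\ref{prop:gap} and~\ref{prop:smooth} finish the proof.
\end{proof}

\subsection{The two-point motion}

Consider the fields $\widetilde V=(V,V)$ acting on pairs $(q,q')\in M\times M$, with the measure $\mu\otimes\mu$ and kernel $\widetilde P_h$. For a function $\phi$ of $q$, write $\phi'$ for its value at $q'$. A \emph{sign symmetry} is a diagonal matrix $\epsilon$ with entries $\pm1$ that commutes with all the flows.

We shall use the following identities. If $W=c_kq_uq_v\partial_k+c_uq_kq_v\partial_u+c_vq_kq_u\partial_v$ is the field of a scalene triad, then $c_kc_uc_v\neq0$ and
\begin{equation}\label{eq:twice}
Wq_k=c_kq_uq_v,\qquad W^2q_k=c_kq_k(c_uq_v^2+c_vq_u^2).
\end{equation}

\begin{lemma}\label{lem:two}
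The complement in $\X\times\X$ of the graphs $\{q'=\epsilon q\}$ of the sign symmetries is a single orbit $\widetilde\X$.
\end{lemma}

\begin{proof}
Let $\OO\subset\X\times\X$ be an orbit. It projects onto $\X$ in each factor, so no monomial in $q$ or in $q'$ vanishes identically on it. Analytic functions on $\OO$ form an integral domain. Also, if $\phi Y$ is tangent to $\OO$ for a vector field $Y$ and an analytic $\phi\not\equiv0$ on $\OO$, then $Y$ is tangent to $\OO$ by continuity.

\emph{Case 1: $(L_{ij},0)$ is tangent to $\OO$ for some unit pair.} A triad field $V$ containing exactly one of $i,j$ satisfies $[L_{ij},[L_{ij},V]]=-V$. A triad field containing both is a multiple of $L_{ij}$. In either case $(V,0)$ is tangent to $\OO$. By \eqref{eq:shear}, so are $(L_{i\bar j},0)$ and $(L_{\bar ij},0)$. Repeating the argument shows that $(V,0)$ is tangent for every triad containing a unit index. Lemma~\ref{lem:orbit} and surjectivity of the second projection give $\dim\OO=2d$. So $\OO$ is open.

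\emph{Case 2: there is no such unit pair.} Let $k=((1,1),+)$, and let $V$ be a triad field containing $k$. By the rule on types, its triad avoids one of the two unit pairs $(\ee_1,\chi),(\ee_2,\chi)$ with $\chi=\pm$. Let $L$ be the rotation field of that pair. Then $[V,q_kL]=(Vq_k)L$, so both $(q_kL,q_k'L)$ and $((Vq_k)L,(Vq_k)'L)$ are tangent to $\OO$. Eliminating the second component shows that
\[
q_k'\,Vq_k-q_k\,(Vq_k)'=0\quad\text{on }\OO .
\]
This is trivially true for the triads not containing $k$. Hence $q_k'/q_k$ is locally constant where it is defined, and $q_k'=sq_k$ on $\OO$ for a constant $s$. Comparing suprema gives $s=\pm1$.

Now suppose that $q_k'=\pm q_k$ on $\OO$ for some index $k$, and that $\{k,u,v\}$ is a scalene triad. By \eqref{eq:twice}, the pairs $(c_vq_u^2,c_uq_v^2)$ and $(c_vq_u'^2,c_uq_v'^2)$ have the same product and the same sum on $\OO$. So either $q_u'^2=q_u^2$ identically, or $c_vq_u'^2=c_uq_v^2$ identically. Differentiating the second identity along the triad $\{\bar k,u,\bar v\}$ would give $q'_uq'_{\bar k}q'_{\bar v}\equiv0$, which is impossible. Thus $q_u'=\pm q_u$, and likewise $q_v'=\pm q_v$.

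The scalene triads connect all indices, so $\OO$ is the graph over $\X$ of a diagonal sign matrix $\epsilon$. Invariance gives $V(\epsilon q)=\epsilon V(q)$ on $\X$. Each component of this identity compares the signs of a single monomial, so it holds on $\R^n$. Thus $\epsilon$ is a sign symmetry.

The graphs of the sign symmetries are finitely many closed invariant submanifolds of codimension $d\geq2$. Their complement is connected and is a union of open orbits, so it is one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}(b)]
Let $\sigma=\lim f_i^2(\mu\otimes\mu)$ be a limit measure of the two-point motion. The functions $F_i(q)=\|f_i(q,\cdot)\|$ satisfy $\|F_i\|=1$ and $\D(F_i)\leq\D(f_i)$. By part (a), $F_i\to1$ in $L^2(\mu)$. So the first marginal of $\sigma$ is $\mu$, and by symmetry so is the second.

Suppose $\sigma(\widetilde\X)=0$. By Lemma~\ref{lem:two}, $\sigma$ charges the graph of some sign symmetry $\epsilon$. Put $\xi=\epsilon q'-q$. Since the fields are quadratic,
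\[
\widetilde V\xi=DV\big(\tfrac12(q+\epsilon q')\big)\xi .
\]
Apply Lemma~\ref{lem:lift} and restrict to the graph. We obtain a nonzero measure $\nu$ on $M\times S^{n-1}$ whose marginal is at most $\mu$ and which is invariant under the projectivized derivatives of all the flows.

Take the field \eqref{eq:shear}, written as $cq_kLq$ with $L$ a skew matrix. Its flow satisfies
\[
D\varphi_t(q)\theta=e^{ctq_kL}(\theta+ct\theta_kLq).
\]
If $\theta_k\neq0$ and $q$ is generic, the $k$th component of this vector stays constant while its norm tends to infinity. By recurrence, $\theta_k=0$ for $\nu$-almost every $(q,\theta)$.

Now suppose $\theta_k=0$ almost everywhere for some index $k$, and let $W$ be the field of a scalene triad $\{k,u,v\}$. On the support of $\nu$, which is closed and invariant, $d(q_k\circ\varphi^W_t)\theta=0$ for all $t$. Differentiate once and twice at $t=0$. By \eqref{eq:twice},
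\[
q_v\theta_u+q_u\theta_v=0,\qquad q_k(c_vq_u\theta_u+c_uq_v\theta_v)=0 .
\]
The determinant of this system is $q_k(c_uq_v^2-c_vq_u^2)$. It is not identically zero on $\X$, since amplitude can be shifted between $q_u$ and $q_{\bar u}$. It is therefore nonzero $\mu$-almost everywhere, and $\theta_u=\theta_v=0$ almost everywhere. Propagating through the scalene triads gives $\theta=0$, a contradiction.

Proposition~\ref{prop:gap} now shows that the norm $\gamma$ of $\widetilde P_h$ on $L^2_0(\mu\otimes\mu)$ is at most $1-c(h\wedge1)^2$. The expectation in (b) equals $\langle g\otimes g,\widetilde P_h^m(f\otimes f)\rangle$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}(c)]
By Kingman's theorem and ergodicity, $\frac1m\log\|D\Phi^m_{h\tau}|_{T_q\X}\|$ converges to a constant $\Lambda$ for $\mathbb P\otimes\mu$-almost every $(\tau,q)$. Fix a compact set $S\subset\X$ with $\mu(S)>3/4$, and let $U_r=\{(q,q'):q\in S,\ |q-q'|\leq r\}$. For small $r$ this set has measure comparable to $r^d$. For fixed $R$ and $m$, the two-point gap gives
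\[
\langle1_{U_r},\widetilde P_h^m1_{U_{2Rr}}\rangle\leq C\gamma^mR^{d/2}r^d+O(r^{2d})\qquad\text{as }r\to0 .
\]
Divide by $r^d$ and apply Fatou's lemma to obtain
\[
(\mathbb P\otimes\mu)\big(q\in S,\ \Phi^m_{h\tau}q\in S,\ \|D\Phi^m_{h\tau}|_{T_q\X}\|\leq R\big)\leq C\gamma^mR^{d/2}.
\]
For $R=e^{(\Lambda+\eta)m}$ with $\eta>0$, the left side is at least $1/2-o(1)$ as $m\to\infty$. Hence $\Lambda\geq\frac2d\log(1/\gamma)$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:smooth}}\label{app:smooth}

We use two known inequalities. The first is \L ojasiewicz's inequality \cite{BM}: since $\rho$ is analytic with zero set $Z$, we have $\rho\geq c\delta^p$ on the compact set $\overline\X$.

The second is propagation of smallness \cite{Ves,AEWZ}. Suppose that $|\partial^\beta u|\leq C_1^{|\beta|+1}|\beta|!$ on the ball of radius $4\sqrt L$ about $0$ in $\R^L$, for all multi-indices $\beta$. Then there are $C,\theta>0$, depending only on $C_1$ and $L$, such that
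\[
\sup_{[0,1]^L}|u|\leq C\big(\sup_A|u|\big)^\theta\qquad\text{for all measurable }A\subset[0,1]^L\text{ with }|A|\geq1/2 .
\]
This applies to $\JJ(y,\cdot)$ uniformly in $y\in\overline\X$. Combining the two inequalities, the set
\[
G_y=\{t\in[0,1]^L:\JJ(y,t)\geq\eta\},\qquad\eta=c\delta(y)^p,
\]
has measure at least $1/2$ for every $y\in\X$, for suitable $c$ and $p$.

\smallskip
\noindent\emph{A density bound.} Divide $[0,1]^L$ into $O(\eta^{-L/2})$ cubes of side at most $c\sqrt\eta$. On a cube meeting $G_y$, some fixed $d\times d$ minor of $D_t\Phi_t^d(y)$ has absolute value at least $c\sqrt\eta$. Consider the map sending $t$ to the corresponding $d$ coordinates of $\Phi^d_ty$ together with the remaining $L-d$ times. By the uniform bounds on second derivatives, it is injective on the cube and has Jacobian at least $c\sqrt\eta$. Coordinate projections do not increase $d$-dimensional volume, and the density of $\mu$ is bounded below. Summing over the cubes, and enlarging $p$, gives
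\begin{equation}\label{eq:density}
\mathbb P\big(h\tau\in G_y,\ \Phi^d_{h\tau}y\in A\big)\leq C\delta(y)^{-p}\mu(A)
\end{equation}
for Borel sets $A\subset\X$. Moreover, $\mathbb P(h\tau\in G_y)\geq c$.

\smallskip
\noindent\emph{Iteration.} Start at $x$ and group the first $rd$ steps into $r$ blocks of $d$ steps. Call a block starting at $y$ good if its times lie in $G_y$. The probability that no block is good is at most $e^{-cr}$.

Since $Z$ is invariant and the flows are locally Lipschitz, $\delta(\varphi^{(k)}_ty)\geq e^{-C(1+|t|)}\delta(y)$ on $\X$. The total flow time of the $r$ blocks is at most $Cr$, except with probability $e^{-r}$. Outside this event, every block starts at a point with $\delta\geq e^{-C'r}\delta(x)$.

Let $\Omega_i$ be the event that block $i$ is the first good block and that its starting point satisfies this lower bound. The events $\Omega_i$ are disjoint, $\Omega_i$ depends only on the first $i$ blocks, and $\sum_{i\leq r}\mathbb P(\Omega_i)\geq1-Ce^{-cr}$. By \eqref{eq:density}, the law of $\Phi^{id}_{h\tau}x$ restricted to $\Omega_i$ has $\mu$-density at most $Ce^{Cr}\delta(x)^{-p}$. For $\|f\|_\infty\leq1$, the Markov property gives
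\[
\big|\mathbb E[f(\Phi^m_{h\tau}x);\Omega_i]-\mathbb P(\Omega_i)\mu(f)\big|\leq Ce^{Cr}\delta(x)^{-p}\alpha_{m-id}.
\]
Summing over $i\leq r$ proves the first claim. For \eqref{eq:TV}, take $r$ to be a small multiple of $m$.\qed

\section{Proof of Lemma~\ref{lem:integrals}}\label{app:integrals}

We treat $\eps$ as a formal variable and add the blocks $(a_j,u_j,v_j)$ one at a time. Let $Y_j$ be the part of \eqref{eq:chain} that moves block $j$, and put
\[
D_j=A_j^{-1}(Y_1+\dots+Y_j),\qquad r_j=A_j/A_{j-1},
\]
with the conventions $D_0=0$, $u_0=v_0=0$ and $r_1=\eps$. By \eqref{eq:scales}, $r_j$ is a positive power of $\eps$ and
\begin{equation}\label{eq:Dj}
D_j=r_j^{-1}D_{j-1}+a_j(v_j\partial_{u_j}-u_j\partial_{v_j})-\eps r_j^{-1}a_jv_{j-1}\partial_{u_j}+\eps Q_j .
\end{equation}
Here $Q_j$ is a combination of $a_{j+1}u_j\partial_{v_j}$, $u_jv_{j-1}\partial_{a_j}$ and $u_{j-1}v_{j-1}\partial_{a_j}$, with coefficients in $\R[\eps]$. Define
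\[
\RR_j=\R[a_1^{\pm1},\dots,a_{j+1}^{\pm1},u_1,v_1,\dots,u_j,v_j][[\eps]].
\]
The variable $a_{J+1}$ does not occur in $X$, and we set it equal to $1$ at the end. The derivation $D_j$ maps $\RR_j$ into $\eps^{-s}\RR_j$ for some $s$, so it is continuous in the $\eps$-adic topology.

Call a series even or odd according to its behavior when all the $v_i$ change sign. Each $D_j$ reverses parity. Let $\II_j$ be the set of even elements of $\RR_j$ annihilated by $D_j$. We prove two statements by induction on $j$:
\begin{enumerate}
\item[(i)] $\RR_j\subset\II_j+D_j\RR_j$.
\item[(ii)] For $j\geq1$, the elements of $\II_{j-1}$, and also $u_j^2+v_j^2$ and $a_{j+1}$, are congruent modulo $\eps$ to elements of $\II_j$.
\end{enumerate}
For $j=0$ we have $\II_0=\RR_0$, so (i) holds. Assume (i) for $j-1$.

\smallskip
\noindent\emph{Removing the linear forcing.} Since $v_{j-1}$ is odd, (i) gives $v_{j-1}=D_{j-1}G$ for some even $G\in\RR_{j-1}$. Use $u=u_j+\eps a_jG$ as a variable in place of $u_j$, and write $v=v_j$. From \eqref{eq:Dj},
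\[
D_ju=a_jv+\eps Q_ju,\qquad D_jv=-a_ju+\eps(a_j^2G+Q_jv).
\]
Let $L=v\partial_u-u\partial_v$. Let $D^0$ be the derivation that equals $r_j^{-1}D_{j-1}$ on $\RR_{j-1}$ and equals $a_jL$ on $u,v,a_{j+1}$. Then $D_j=D^0+\eps Q$, where the derivation $Q$ preserves $\RR_j$ and reverses parity. Let $\II^0$ be the set of even elements of $\RR_j$ annihilated by $D^0$. It contains $\II_{j-1}$, $u^2+v^2$ and $a_{j+1}$.

\smallskip
\noindent\emph{Averaging.} Modulo $\eps$, the ring $\RR_j$ is spanned by products $gw$, with $g\in\RR_{j-1}$ and $w$ a polynomial in $u,v,a_{j+1}^{\pm1}$. Write $g=I+D_{j-1}H$ with $I\in\II_{j-1}$ and $H\in\RR_{j-1}$. Write $w=\bar w+Lw'$, where $\bar w$ is the average of $w$ over rotations of $(u,v)$. Since $D_{j-1}a_j=0$,
\[
gw=I\bar w+D^0\big(Ia_j^{-1}w'+r_jHw\big)-r_ja_jH\,Lw .
\]
The first term is in $\II^0$, and the last is divisible by $\eps$. Replacing $D^0$ by $D_j-\eps Q$ gives
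\begin{equation}\label{eq:decomp}
\RR_j\subset\II^0+D_j\RR_j+\eps\RR_j .
\end{equation}

\smallskip
\noindent\emph{Correcting the integrals.} Take odd parts in \eqref{eq:decomp} and iterate. This shows that every odd element of $\RR_j$ is $D_j$ of an even element of $\RR_j$. If $I\in\II^0$, then $D_jI=\eps QI$ with $QI$ odd. So $QI=D_jH$ for some even $H\in\RR_j$, and $I-\eps H\in\II_j$. This proves (ii). It also allows us to replace $\II^0$ by $\II_j$ in \eqref{eq:decomp}, and iterating then proves (i).

By (ii), each $a_j$ and each $u_j^2+v_j^2$ is congruent modulo $\eps$ to a formal first integral of $X=A_JD_J$. The coefficients of $X$ are polynomials in $\eps$. Truncating the integral at order $\eps^{4\ell n}=m^{-2}$ therefore gives a polynomial $F$ such that $XF$ is a polynomial divisible by $\eps^{4\ell n}$. On $\BB_{3/2}$ the inner variables are bounded and $a_i\geq1/2$, so $XF=O(m^{-2})$ there.\qed

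\end{document}
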